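\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\YB}{\mathcal{Y}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\zz}{\bm{z}}
\newcommand{\hh}{\bm{h}}
\newcommand{\hp}{\widetilde{\bm{h}}}
\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\bb}{\bm{b}}
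\newcommand{\ee}{\bm{e}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\gc}{\overline{\bm{g}}}
\newcommand{\g}{\bm{g}}
\newcommand{\unc}{\bm{k}}
\newcommand{\udf}{\bm{\varphi_u}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1\Bigr\rVert}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title[Extremal bidemocratic bases]{Bidemocratic bases with the largest possible quasi-greedy parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena, Berasategui, Bern\'a and Lassalle proved that $\ell_p$, $1<p<\infty$, has a bidemocratic basis that is not quasi-greedy. We show that the same holds for every Banach space that has a bidemocratic basis at all, with exactly two exceptions, $c_0$ and $\ell_1$. The new basis keeps the fundamental function of the given one up to equivalence, it is a Schauder basis whenever the given one is, and its quasi-greedy parameters grow as fast as that fundamental function allows. In particular, $\ell_p$ and $L_p$, $1<p<\infty$, have bidemocratic Schauder bases whose quasi-greedy parameters have the optimal order $\log m$. For these spaces we also determine all the possible growths of the unconditionality parameters of a bidemocratic basis.
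\end{abstract}

\maketitle

\section{Introduction and background}\noindent
In what follows $\XX$ is a separable infinite-dimensional Banach space with scalar field $\FF=\mathbb{R}$ or $\mathbb{C}$. We call $\XB=(\xx_n)_{n=1}^\infty$ a \emph{basis} of $\XX$ if it is bounded, its linear span is dense, and it admits a bounded sequence of biorthogonal functionals $\XB^*=(\xx_n^*)_{n=1}^\infty$. For a finite set $D\subseteq\NN$ and unimodular scalars $\varepsilon=(\varepsilon_n)_{n\in D}$ we write
\[
\Ind_{\varepsilon,D}=\sum_{n\in D}\varepsilon_n\xx_n,\qquad
\Ind^*_{\varepsilon,D}=\sum_{n\in D}\varepsilon_n\xx^*_n,\qquad
S_D[\XB](f)=\sum_{n\in D}\xx_n^*(f)\,\xx_n,
\]
and we drop $\varepsilon$ if it is identically $1$. The basis is \emph{total} if $\XB^*$ separates the points of $\XX$, and it is a \emph{Schauder basis} if the projections $S_{\{1,\dots,m\}}[\XB]$ are uniformly bounded. Its \emph{fundamental function} is $\udf[\XB](m)=\sup\{\norm{\Ind_{\varepsilon,D}}\colon |D|\le m\}$. Dilworth, Kalton, Kutzarova and Temlyakov \cite{DKKT} called $\XB$ \emph{bidemocratic} if
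\[
\sup_{m\in\NN} \frac1m\,\udf[\XB](m)\,\udf[\XB^*](m)<\infty .
\]

A finite set $D$ is a \emph{greedy set} of $f\in\XX$ if $|\xx_n^*(f)|\ge|\xx_k^*(f)|$ for all $n\in D$ and $k\notin D$. The behaviour of the Thresholding Greedy Algorithm is measured by the \emph{quasi-greedy parameters}
\[
\gc_m=\sup\{\norm{S_D(f)}\colon \norm f\le 1,\ D\text{ greedy set of }f,\ |D|=m\},
\quad \g_m=\max_{l\le m}\gc_l,
\]
and by the \emph{unconditionality parameters} $\unc_m=\sup_{|D|\le m}\norm{S_D}$. We have $1\le\gc_m\le\g_m\le\unc_m$, and the basis is \emph{quasi-greedy} if $\sup_m\gc_m<\infty$. For a bidemocratic basis, $\unc_m$ has the same order as the $m$th Lebesgue constant of the algorithm (see \cite{AABe}), and $\unc_m=O(\log m)$ (see \cite{BBGHO}).

Albiac, Ansorena, Berasategui, Bern\'a and Lassalle \cite{AABBL} discovered that a bidemocratic basis can fail to be quasi-greedy. Their main construction \cite[Theorem 3.6]{AABBL} starts from a bidemocratic basis with a subsequence dominated by the unit vectors of a suitable Lorentz space. For $1<p<\infty$ it gives a non-total bidemocratic basis of $\ell_p$ with $\gc_m\gtrsim(\log m)^{1-1/p}$. They also found total examples in subspaces of $\ell_p$, and a Schauder example with $\gc_m\approx(\log m)^{1-1/p}$ in a specially designed space containing $c_0$ \cite[Theorem 3.12 and Proposition 3.17]{AABBL}. In the opposite direction, they proved that $c_0$ and $\ell_1$ have only their canonical bidemocratic bases \cite[Theorem 3.11]{AABBL}.

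Later, Albiac, Ansorena and Berasategui \cite{AAB} obtained bidemocratic bases with unconditionality parameters of logarithmic order even in Hilbert space. This contrasts with the bound $\unc_m\lesssim(\log m)^{1-\epsilon}$ for quasi-greedy bases of superreflexive spaces \cite{AAGHR}. Their tool is an extension of the method of Dilworth, Kalton and Kutzarova \cite{DKK} to systems that need not be Schauder bases, and it requires a complemented subspace with a subsymmetric basis.

Three questions remain. Which spaces have a bidemocratic basis that is not quasi-greedy? How large can its parameters be? And can the extremal growth be reached by a Schauder basis of the given space? We answer them for Banach spaces. (Some results in \cite{AABBL} also cover quasi-Banach spaces, which we do not treat.)

In Section~\ref{sect:upper} we attach to a fundamental function $\varphi$ the number $\nu_\varphi(m)$ of successive simultaneous doublings of $\varphi(n)$ and $n/\varphi(n)$ in the range $n\le m$, and we check that bidemocratic bases satisfy $\unc_m\lesssim\nu_\varphi(m)$. Our main result, Theorem~\ref{thm:main}, is that this bound is attained in every space. If $\XX$ has a bidemocratic basis with fundamental function $\varphi$, then it has another one, with an equivalent fundamental function, such that
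\[
\gc_m\approx\unc_m\approx\nu_\varphi(m),\quad m\in\NN .
\]
If the first basis is a Schauder basis, so is the second. The sequence $\nu_\varphi$ is unbounded unless $\XX$ is isomorphic to $c_0$ or $\ell_1$. No symmetry, domination or regularity hypothesis is needed. To our knowledge, the existence of a bidemocratic Schauder basis with $\gc_m\approx\log m$ is new even for $\ell_2$.

The construction is carried out in Section~\ref{sect:build}. In Section~\ref{sect:exist} we derive the main theorem, and we show that if the Schauder property is not required, it suffices to start from a bidemocratic biorthogonal system that need not span $\XX$. We also describe the whole range of possible parameters in spaces with a bidemocratic unconditional basis.

We close this introduction with some terminology. The symbols $\lesssim$ and $\approx$ denote one-sided and two-sided inequalities up to multiplicative constants. A sequence $\varphi\colon\NN\to[1,\infty)$ with $\varphi(1)=1$ is \emph{quasi-concave} if both $\varphi$ and
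\[
\psi(m):=m/\varphi(m)
\]
are non-decreasing. It is \emph{non-degenerate} if both are unbounded. The letter $\psi$ always has this meaning, and we set $\varphi(0)=\psi(0)=0$. A biorthogonal system $(\xx_n,\xx_n^*)_{n=1}^\infty$ in $\XX\times\XX^*$, complete or not, is \emph{$\varphi$-bidemocratic} with constant $\Delta$ if
\begin{equation}\label{eq:bidem}
\norm{\Ind_{\varepsilon,D}}\le\Delta\varphi(|D|)\quad\text{and}\quad
\norm{\Ind^*_{\varepsilon,D}}\le\Delta\psi(|D|)
\end{equation}
for all $D$ and $\varepsilon$. By convexity, \eqref{eq:bidem} persists if we only assume $|\varepsilon_n|\le1$. The fundamental function of any basis is a multiple of a quasi-concave sequence (see \cite{DKKT,BBGHO}). So every bidemocratic basis is $\varphi$-bidemocratic for some quasi-concave $\varphi$. Moreover, a basis is $\varphi$-bidemocratic exactly when it is bidemocratic and $\udf[\XB]\approx\varphi$.

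For a scalar sequence $c=(c_n)$ we use the Marcinkiewicz norm
\[
\norm{c}_{[\psi]}=\sup_{0<|D|<\infty}\frac1{\psi(|D|)}\sum_{n\in D}|c_n| ,
\]
and we define $\norm{c}_{[\varphi]}$ likewise. The $r$th largest of the numbers $|c_n|$ is at most $\norm{c}_{[\psi]}/\varphi(r)$. If $c$ has at most $l$ nonzero terms, then $\norm{c}_{[\psi]}\le\varphi(l)\norm{c}_\infty$. By duality, \eqref{eq:bidem} gives
\begin{equation}\label{eq:marc}
\norm{(\xx_n^*(f))_n}_{[\psi]}\le\Delta\norm f,\quad
\norm{(f^*(\xx_n))_n}_{[\varphi]}\le\Delta\norm{f^*},\quad f\in\XX,\ f^*\in\XX^*.
\end{equation}
A vector (respectively, a functional) is \emph{supported on} $D$ if it is a linear combination of the $\xx_n$ (respectively, the $\xx_n^*$) with $n\in D$. Finally, $f\otimes f^*$ is the operator $g\mapsto f^*(g)f$, and $f^*T$ means $f^*\circ T$.

\section{From the fundamental function to the unconditionality parameters}\label{sect:upper}\noindent
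We begin by discretizing quasi-concave sequences, in the way familiar from real interpolation theory (see, e.g., \cite{BK}).

\begin{definition}
Let $\varphi$ be quasi-concave. A finite or infinite sequence of integers $1=m_1<m_2<\cdots$ is \emph{$\varphi$-lacunary} if
\[
\varphi(m_{k+1})\ge2\varphi(m_k)\quad\text{and}\quad\psi(m_{k+1})\ge2\psi(m_k)
\]
for all $k$. Its \emph{counting function} is $\nu(m)=|\{k\colon m_k\le m\}|$. We denote by $(n_k)$ the $\varphi$-lacunary sequence obtained by choosing each term as small as possible, for as long as a choice exists. Its counting function is denoted by $\nu_\varphi$.
\end{definition}

Thus $\nu_\varphi$ is unbounded if and only if $\varphi$ is non-degenerate. Every $\varphi$-lacunary sequence satisfies $m_{k+1}\ge4m_k$, so $\nu_\varphi(m)\le1+\log_4m$. Summing geometric series gives, for $m\in\NN$ and $\delta>0$,
\begin{equation}\label{eq:geom}
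\sum_{m_k\le m}\varphi(m_k)\le2\varphi(m),\qquad
\sum_{m_k>m}\Bigl(\frac{\psi(m)}{\psi(m_k)}\Bigr)^\delta\le\frac1{1-2^{-\delta}},
\end{equation}
and hence
\begin{equation}\label{eq:geom2}
\sum_k\frac{\min\{m,m_k\}}{\psi(m_k)}\le4\varphi(m).
\end{equation}
The same inequalities hold with $\varphi$ and $\psi$ interchanged.

A non-decreasing sequence $\varphi$ has the \emph{lower regularity property} (LRP) if there is $b\in\NN$ with $\varphi(bm)\ge2\varphi(m)$ for all $m$. If both $\varphi$ and $\psi$ have the LRP, then $n_{k+1}/n_k$ is bounded, and so $\nu_\varphi(m)\approx\log m$ for $m\ge2$. This is the case for $\varphi(m)=m^{1/p}$, $1<p<\infty$. If $\varphi(m)$ is $1+\log m$ or $m/(1+\log m)$, then $\nu_\varphi(m)\approx\log\log m$ for $m\ge3$.

The first estimate in the next theorem is a discretized variant, for bidemocratic bases, of \cite[Theorem 1.1]{BBGHO}. We include a proof because we also need the estimates for the increments.

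\begin{theorem}\label{thm:upper}
Let $\XB$ be a $\varphi$-bidemocratic basis with constant $\Delta$. Then $\unc_m\le3\Delta^2\nu_\varphi(m)$ for all $m\in\NN$. Moreover,
\[
\max\{\unc_m-\unc_l,\ \g_m-\g_l\}\le3\Delta^2\bigl(1+\nu_\varphi(m)-\nu_\varphi(l)\bigr),\quad l\le m.
\]
\end{theorem}

\begin{proof}
Let $\norm f\le1$, $\norm{f^*}\le1$ and $|D|\le m$. List $D$ as $i_1,i_2,\dots$ so that $a_r=|\xx_{i_r}^*(f)|$ is non-increasing, and put $b_r=|f^*(\xx_{i_r})|$. We claim that
\begin{equation}\label{eq:shell}
\sum_{r\in J_k}a_rb_r\le3\Delta^2,\quad\text{where } J_k=\{r\le|D|\colon\nu_\varphi(r)=k\}.
\end{equation}
Suppose that $J_k\neq\emptyset$, and let $s=\max J_k$. By \eqref{eq:marc}, $a_r\le\Delta/\varphi(n_k)$ on $J_k$. By the definition of $(n_k)$, either $\varphi(s)<2\varphi(n_k)$ or $\psi(s)<2\psi(n_k)$.

In the first case, \eqref{eq:marc} bounds the sum by $\Delta^2\varphi(s)/\varphi(n_k)\le2\Delta^2$. In the second case, the $\min\{n_k,|J_k|\}$ indices of $J_k$ with the largest $b_r$ contribute at most $\Delta^2$. The other indices satisfy $b_r\le\Delta/\psi(n_k)$, so they contribute at most $\Delta^2\psi(s)/\psi(n_k)\le2\Delta^2$. This proves \eqref{eq:shell}.

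Summing over $k\le\nu_\varphi(m)$ gives the first assertion. For the second, let $D'=\{i_r\colon r\le \min\{l,|D|\}\}$, which is a greedy set of $f$ if $D$ is. Then $|f^*(S_{D\setminus D'}f)|$ is at most the total of the sums \eqref{eq:shell} for $\nu_\varphi(l)\le k\le\nu_\varphi(m)$.
\end{proof}

The degenerate case is easily identified (cf.\ \cite[Theorem 3.11]{AABBL}).

\begin{lemma}\label{lem:degenerate}
Let $(\xx_n,\xx_n^*)_{n=1}^\infty$ be a $\varphi$-bidemocratic system in $\XX\times\XX^*$. If $\varphi$ is non-degenerate, then $(\xx_n)$ and $(\xx_n^*)$ are weakly null. If $(\xx_n)$ is a basis of $\XX$, then $\varphi$ is degenerate if and only if $\XX$ is isomorphic to $c_0$ or $\ell_1$.
\end{lemma}

\begin{proof}
If $\varphi$ is non-degenerate, both $\varphi(m)$ and $\psi(m)$ are $o(m)$, and the first assertion follows from \eqref{eq:bidem}. Neither sequence is norm null, so neither $\XX$ nor $\XX^*$ has the Schur property. This excludes $\ell_1$ and $c_0$. Conversely, by \eqref{eq:bidem} and \eqref{eq:marc}, a $\varphi$-bidemocratic basis is equivalent to the unit vector basis of $c_0$ if $\varphi$ is bounded, and to that of $\ell_1$ if $\psi$ is bounded.
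\end{proof}

\section{Building bidemocratic bases with prescribed parameters}\label{sect:build}\noindent
The aim of this section is the following perturbation theorem.

\begin{theorem}\label{thm:build}
Let $\XB$ be a $\varphi$-bidemocratic basis of $\XX$, and let $\nu$ be the counting function of an infinite $\varphi$-lacunary sequence $(m_k)_{k=1}^\infty$. Then $\XX$ has a $\varphi$-bidemocratic basis $\YB$ with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item\label{b:lower} $\gc_m[\YB]\gtrsim\nu(m)$ for $m\in\NN$.
\item\label{b:upper} $\unc_m[\YB]\lesssim\unc_m[\XB]+\nu(m)$ for $m\in\NN$.
\item\label{b:total} If $\XB$ is total, so is $\YB$.
\item\label{b:schauder} If $\XB$ is a Schauder basis, so is $\YB$.
\end{enumerate}
\end{theorem}

For the rest of the section we fix $\XB$, $\varphi$ and $(m_k)$ as in the theorem, so $\varphi$ is non-degenerate. We write $S_D$ for $S_D[\XB]$. Implicit constants depend only on $\varphi$ and on the constant $\Delta$ in \eqref{eq:bidem}. We choose exponents $q$ and $\gamma$ as follows.
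\begin{itemize}[leftmargin=*]
\item If $\varphi$ fails the LRP, let $q=\infty$ and $\gamma=0$.
\item If $\varphi$ has the LRP and $\psi$ fails it, let $q=1$ and $\gamma=0$.
\item If both have the LRP, let $q=2$. Iterating the LRP, we find $0<\gamma<1/2$ such that
\begin{equation}\label{eq:power}
\max\Bigl\{\frac{\varphi(l)}{\varphi(m)},\frac{\psi(l)}{\psi(m)}\Bigr\}\lesssim\Bigl(\frac lm\Bigr)^{2\gamma},\quad l\le m.
\end{equation}
\end{itemize}
As usual, $q'$ is the conjugate exponent of $q$.

We need two lemmas. The first one locates well complemented copies of $\ell_q^j$ spanned by vectors with small coefficients. It adapts to bidemocratic bases the trichotomy used by Tzafriri \cite{Tz} for unconditional bases.

\begin{lemma}\label{lem:cell}
For each $j\in\NN$ there are arbitrarily large integers $M$ such that every set $\tau\subseteq\NN$ with $|\tau|=M$ supports a biorthogonal system $(\hh_l,\hh_l^*)_{l=1}^j$ with
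\begin{gather}
\Norm{\sum_{l=1}^ja_l\hh_l}\lesssim\norm a_q,\qquad
\Norm{\sum_{l=1}^ja_l\hh_l^*}\lesssim\norm a_{q'},\qquad a\in\FF^j,\label{eq:cell1}\\
|\xx_n^*(\hh_l)|\le\frac j{\varphi(M)},\qquad
|\hh_l^*(\xx_n)|\le\frac j{\psi(M)},\qquad n\in\tau,\ l\le j.\label{eq:cell2}
\end{gather}
\end{lemma}

\begin{proof}
Let $q=\infty$. For every $b\ge j$ there is $s$ with $\varphi(bs)<2\varphi(s)$. Since $\varphi(s)>\varphi(b)/2$, there are arbitrarily large $s$ with $\varphi(js)<2\varphi(s)$. Put $M=js$, split $\tau$ into sets $D_1,\dots,D_j$ of cardinality $s$, and let
\[
\hh_l=\Ind_{D_l}/\varphi(s),\qquad \hh_l^*=\Ind^*_{D_l}/\psi(s).
\]
Then \eqref{eq:cell1} holds with constant $2\Delta$. Also, \eqref{eq:cell2} holds because $\varphi(js)\le j\varphi(s)$ and $\psi(js)\le j\psi(s)$. If $q=1$ we use the same formulas, choosing $s$ with $\psi(js)<2\psi(s)$.

Let $q=2$, and let $M$ be any multiple of $2^j$. Take independent Rademacher variables $r_1,\dots,r_j$ on $\tau$ endowed with the uniform probability, and set
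\[
\hh_l=\Ind_{r_l,\tau}/\varphi(M),\qquad\hh_l^*=\Ind^*_{r_l,\tau}/\psi(M).
\]
Biorthogonality and \eqref{eq:cell2} are clear. Let $\norm a_2=1$ and $c_n=\sum_la_lr_l(n)$. By Hoeffding's inequality, applied to the real and imaginary parts, the set $D_t=\{n\in\tau\colon|c_n|>t\}$ has at most $4Me^{-t^2/4}$ elements. Hence, by \eqref{eq:power},
\[
\Norm{\sum_{n\in\tau}c_n\xx_n}
=\Norm{\int_0^\infty\Ind_{\sgn c,D_t}\,dt}
\lesssim\varphi(M)\int_0^\infty e^{-\gamma t^2/2}\,dt\lesssim\varphi(M).
\]
The estimate for the functionals is the same, with $\psi$ in place of $\varphi$.
\end{proof}

The second lemma provides bases of $\ell_q^d$ whose summing functional is small. For $q=2$ it is a dyadic analogue of Babenko's conditional basis of Hilbert space \cite{Bab}.

\begin{lemma}\label{lem:model}
For each $d\in\NN$ the space $\ell_q^{2d}$ has a basis $(\zz_j)_{j=1}^{2d}$, with dual basis $(\zz_j^*)_{j=1}^{2d}$, such that
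\begin{gather}
\norm{\zz_j}+\norm{\zz_j^*}+\Norm{\sum_{l=1}^j\zz_l\otimes\zz_l^*}\lesssim1,\qquad j\le2d,\label{eq:z1}\\
\Norm{\sum_{i=1}^d\zz_{2i-1}^*}+\Norm{\sum_{i=1}^d\zz_{2i}}\lesssim d^\gamma,\label{eq:z2}\\
\Norm{\sum_{i=1}^da_i\zz_{2i-1}}+\Norm{\sum_{i=1}^da_i\zz_{2i}^*}\lesssim\norm a_1^{1-\gamma}\norm a_\infty^\gamma,\qquad a\in\FF^d.\label{eq:z3}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to find, in each of $\ell_q^d$ and $\ell_{q'}^d$, a basis $(\bb_i)_{i=1}^d$ that satisfies the analogue of \eqref{eq:z1} together with
\[
\Norm{\sum_{i=1}^d\bb_i^*}\lesssim d^\gamma,\qquad
\Norm{\sum_{i=1}^da_i\bb_i}\lesssim\norm a_1^{1-\gamma}\norm a_\infty^\gamma .
\]
Indeed, write $\ell_q^{2d}=\ell_q^d\oplus_q\ell_q^d$. Let $(\zz_{2i-1})$ be the basis found for $\ell_q^d$, placed in the first summand. Let $(\zz_{2i})$ be the dual of the basis found for $\ell_{q'}^d$, placed in the second summand.

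In $\ell_1^d$ we take the unit vectors $\ee_i$. In $\ell_\infty^d$ we take the summing basis $\bb_i=\ee_1+\dots+\ee_i$. Its basis constant is at most $2$, and $\sum_i\bb_i^*=\ee_1^*$.

For $q=2$ it is enough to define a Hilbertian norm on $\FF^d$ for which the unit vectors have the required properties. Let $\DD_s$, $s\ge0$, be the partition of $\NN$ into consecutive intervals of length $2^s$. Extend $a\in\FF^d$ by zeros, and put
\[
\beta_s(a)=\Bigl(\sum_{J\in\DD_s}\Bigl|\sum_{i\in J}a_i\Bigr|^2\Bigr)^{1/2},\qquad
\norm a_H=\Bigl(\sum_{s=0}^\infty2^{-2\gamma s}\beta_s(a)^2\Bigr)^{1/2}.
\]
We have $|a_i|\le\beta_0(a)\le\norm a_H$. Choosing $s$ with $d\le2^s<2d$ gives $|\sum_ia_i|=\beta_s(a)\le(2d)^\gamma\norm a_H$. Next,
\[
\beta_s(a)^2\le\norm a_1\min\{\norm a_1,2^s\norm a_\infty\}.
\]
Splitting the series at $2^s=\norm a_1/\norm a_\infty$ and using $0<\gamma<1/2$, we obtain $\norm a_H\lesssim\norm a_1^{1-\gamma}\norm a_\infty^\gamma$. In particular, $\norm{\ee_i}_H\lesssim1$.

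Finally, let $a'$ be the restriction of $a$ to $[1,t]$. At most one interval of $\DD_s$ meets both $[1,t]$ and its complement. Its intersection with $[1,t]$ is a disjoint union of intervals, at most one from each $\DD_l$ with $l<s$. Therefore $\beta_s(a')\le\sum_{l\le s}\beta_l(a)$, that is,
\[
2^{-\gamma s}\beta_s(a')\le\sum_{l=0}^s2^{-\gamma(s-l)}\,2^{-\gamma l}\beta_l(a).
\]
Young's convolution inequality yields $\norm{a'}_H\le(1-2^{-\gamma})^{-1}\norm a_H$.
\end{proof}

We will modify $\XB$ on consecutive finite blocks by operators of the form $(I+A)(I-B)U$. The factor $U$ makes the vectors $\zz_j$ of Lemma~\ref{lem:model} into successive blocks of rapidly increasing length. This idea comes from \cite{DKK} (see also \cite{AAB}). As no symmetric subspace is available, we make room for these vectors by a finite shift in the spirit of Pe\l czy\'nski's decomposition method. The factors $I-B$ and $I+A$ produce, respectively, a vector and a functional of bounded norm whose coefficients are as large as \eqref{eq:marc} permits on many scales at once. Both commute with enough partial sum projections to preserve the Schauder property.

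\begin{proof}[Proof of Theorem~\ref{thm:build}]
We divide the proof into six steps.

\step{Step 1: The blocks.}
For $N\in\NN$ let $d_N=3N+1$ if $\gamma=0$, and $d_N=\lceil N^{1/\gamma}\rceil$ if $\gamma>0$. Fix a power of two $N_0$ such that $d_N\le4^{N-1}$, and hence $d_N\le m_N$, for all $N\ge N_0$. From now on $N$ runs over the powers of two with $N\ge N_0$.

List the pairs $(N,j)$ with $1\le j\le2d_N$ in lexicographic order as $(N_t,j_t)_{t=1}^\infty$. Put $M_0=1$. Since $\varphi$, $\psi$ and $\nu$ are unbounded, we can recursively choose an integer $M_t$, as in Lemma~\ref{lem:cell} for $j=j_t$, so large that
\begin{align}
\min\{\varphi(M_t),\psi(M_t)\}&\ge2^tj_t^2\max\{M_{t-1},m_{4N_t}\},\label{eq:M1}\\
\nu(M_t)&\ge j_1^2+\dots+j_{t+1}^2.\label{eq:M2}
\end{align}
In particular, $(M_t)$ is increasing and $\varphi(M_t)\ge2\varphi(M_{t-1})$, $\psi(M_t)\ge2\psi(M_{t-1})$.

We split $\NN\setminus\{1\}$ into consecutive finite intervals, one for each $N$, which we call blocks. When a single block is under discussion we omit $N$ from the notation. The block $\Omega$ is the union of $d=d_N$ consecutive intervals $\Omega_1,\dots,\Omega_d$, and each of these is a disjoint union
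\[
\Omega_i=\rho_i\cup\tau_{2i-1}\cup\tau_{2i}.
\]
Here $|\tau_j|=M_t$ if $(N,j)=(N_t,j_t)$. The set $\sigma=\rho_1\cup\dots\cup\rho_d$ carries a second partition
\[
\sigma=\sigma_N\cup\sigma_{N+1}\cup\dots\cup\sigma_{4N},\qquad|\sigma_k|=m_k.
\]
If $\gamma=0$ the two partitions coincide, that is, $\rho_i=\sigma_{N+i-1}$. If $\gamma>0$, each $\sigma_k$ is distributed as evenly as possible among the sets $\rho_i$, so that
\begin{equation}\label{eq:even}
|\rho_i\cap\sigma_k|\le\lceil m_k/d\rceil\le2m_k/d.
\end{equation}
The lengths of the intervals are determined by these cardinalities. Note that each index $k$ occurs in at most three blocks.

\step{Step 2: The vectors attached to a block.}
For $j\le2d$, let $(\hh_{j,l},\hh_{j,l}^*)_{l=1}^j$ be the system supported on $\tau_j$ given by Lemma~\ref{lem:cell}. Put
\[
P_j=\sum_{l=1}^j\hh_{j,l}\otimes\hh_{j,l}^*,\qquad P_0=0.
\]
By \eqref{eq:cell1} and duality, the maps $a\mapsto\sum_la_l\hh_{j,l}$ from $\ell_q^j$ to $\XX$ and $f\mapsto(\hh_{j,l}^*(f))_l$ from $\XX$ to $\ell_q^j$ are uniformly bounded. The second is a left inverse of the first. We use these two maps, for $j=2d$, to transfer the basis of Lemma~\ref{lem:model} and its dual to $\XX$ and $\XX^*$. This gives a biorthogonal system, still denoted by $(\zz_j,\zz_j^*)_{j=1}^{2d}$, that satisfies \eqref{eq:z1}--\eqref{eq:z3}. Its vectors and its functionals have the same spans as those of $(\hh_{2d,l},\hh_{2d,l}^*)_{l=1}^{2d}$.

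On $\sigma$ we define
\[
\uu=\sum_{k=N}^{4N}\frac{\Ind_{\sigma_k}}{\varphi(m_k)},\quad
\uu^*=\sum_{k=N}^{4N}\frac{\Ind^*_{\sigma_k}}{\psi(m_k)},\quad
\uu_i=d^\gamma S_{\rho_i}\uu,\quad\uu_i^*=d^\gamma\uu^*S_{\rho_i}.
\]
Then
\begin{equation}\label{eq:u}
\norm{\uu_i}+\norm{\uu_i^*}\lesssim1,\quad i\le d.
\end{equation}
For $\gamma=0$ this is \eqref{eq:bidem}. For $\gamma>0$, \eqref{eq:power} and \eqref{eq:even} show that both norms are $\lesssim d^\gamma(3N+1)d^{-2\gamma}\le4$.

\step{Step 3: The new basis.}
For $1\le l\le j\le2d$ put
\[
(\hp_{j,l},\hp_{j,l}^*)=
\begin{cases}
(\hh_{j-1,l},\hh_{j-1,l}^*)&\text{if }l<j,\\
(\zz_j,\zz_j^*)&\text{if }l=j.
\end{cases}
\]
This is a biorthogonal system with the same two spans as $(\hh_{j,l},\hh_{j,l}^*)_{l\le j\le2d}$. By Step 2, the operators $P_j$,
\[
U_j=\sum_{l=1}^j\hp_{j,l}\otimes\hh_{j,l}^*\quad\text{and}\quad
V_j=\sum_{l=1}^j\hh_{j,l}\otimes\hp_{j,l}^*
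\]
are uniformly bounded. Let
\[
U=I+\sum_{j=1}^{2d}(U_j-P_j),\qquad V=I+\sum_{j=1}^{2d}(V_j-P_j).
\]
Both operators are the identity on the kernel of the projection $\sum_jP_j$. Also, $U\hh_{j,l}=\hp_{j,l}$ and $V\hp_{j,l}=\hh_{j,l}$. Hence $V=U^{-1}$ and $\hp_{j,l}^*U=\hh_{j,l}^*$. In particular,
\begin{equation}\label{eq:UV}
V\zz_j=\hh_{j,j},\quad\zz_j^*U=\hh_{j,j}^*,\quad V\uu_i=\uu_i,\quad\uu_i^*U=\uu_i^*.
\end{equation}
Now set
\[
A=\sum_{i=1}^d\zz_{2i-1}\otimes\uu_i^*,\qquad
B=\sum_{i=1}^d\uu_i\otimes\zz_{2i}^*,\qquad
T=(I+A)(I-B)U.
\]
Since $A^2=B^2=BA=0$, the operator $T$ is invertible, and
\begin{equation}\label{eq:Tinv}
T^{-1}=V(I+B)(I-A)=V(I+B-A).
\end{equation}
Expanding the products with the help of \eqref{eq:UV}, we get
\begin{equation}\label{eq:T}
T=I+A+\sum_{j=1}^{2d}R_j,\qquad T^{-1}=I+B+\sum_{j=1}^{2d}R_j',
\end{equation}
where
\begin{align*}
R_{2i-1}&=U_{2i-1}-P_{2i-1},\\
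R_{2i}&=U_{2i}-P_{2i}-\bigl(\uu_i+\uu_i^*(\uu_i)\zz_{2i-1}\bigr)\otimes\hh_{2i,2i}^*,\\
R'_{2i-1}&=V_{2i-1}-P_{2i-1}-\hh_{2i-1,2i-1}\otimes\uu_i^*,\\
R'_{2i}&=V_{2i}-P_{2i}.
\end{align*}
These formulas and \eqref{eq:u} show that
\begin{equation}\label{eq:R}
R_j=R_jP_j,\qquad R_j'=P_jR_j',\qquad\norm{R_j}+\norm{R_j'}\lesssim1.
\end{equation}

Define $(\yy_1,\yy_1^*)=(\xx_1,\xx_1^*)$ and, on each block,
\[
\yy_n=T\xx_n,\qquad\yy_n^*=\xx_n^*T^{-1},\qquad n\in\Omega.
\]
We have $T-I=S_\Omega(T-I)S_\Omega$. Hence, on each block, the new vectors and the new functionals have the same spans as the old ones. It follows that $(\yy_n,\yy_n^*)_{n=1}^\infty$ is biorthogonal, that $\YB=(\yy_n)_{n=1}^\infty$ has dense span, and that \ref{b:total} holds. Moreover, $S_D[\YB]=TS_DT^{-1}$ for $D\subseteq\Omega$, and $S_\Omega[\YB]=S_\Omega$.

\step{Step 4: Bidemocracy and the upper estimate.}
We claim that if $c=(c_n)$ has at most $m$ nonzero terms, then
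\begin{align}
\Norm{\sum_nc_n(\yy_n-\xx_n)}&\lesssim\min\{\varphi(m)\norm c_\infty,\ \nu(m)\norm c_{[\psi]}\},\label{eq:key}\\
\Norm{\sum_nc_n(\yy_n^*-\xx_n^*)}&\lesssim\min\{\psi(m)\norm c_\infty,\ \nu(m)\norm c_{[\varphi]}\}.\label{eq:keydual}
\end{align}
Let $g=\sum_nc_n\xx_n$. Write $A_N$ and $\sigma_{N,k}$ for the operator $A$ and the set $\sigma_k$ of block $N$. Write $P^{(t)}$ and $\tau^{(t)}$ for the projection $P_{j_t}$ and the set $\tau_{j_t}$ of block $N_t$. By \eqref{eq:T} and \eqref{eq:R}, the left side of \eqref{eq:key} is $\lesssim\Sigma_1+\Sigma_2$, where
\[
\Sigma_1=\sum_N\sum_{k=N}^{4N}\norm{A_NS_{\sigma_{N,k}}g},\qquad
\Sigma_2=\sum_{t=1}^\infty\norm{P^{(t)}g}.
\]

We begin with $\Sigma_1$. Fix a block and an index $k$ in it. Let $c'$ be the restriction of $c$ to $\sigma_k$, and let $\mu=\min\{m,m_k\}$. Put $\delta=1$ if $\gamma=0$, and $\delta=\gamma$ otherwise. We show that
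\begin{equation}\label{eq:level}
\norm{AS_{\sigma_k}g}\lesssim\Bigl(\frac{\psi(\mu)}{\psi(m_k)}\Bigr)^\delta\norm{c'}_{[\psi]}.
\end{equation}
If $\gamma=0$, then $AS_{\sigma_k}g=\psi(m_k)^{-1}(\sum_{n\in\sigma_k}c_n)\,\zz_{2i-1}$ with $i=k-N+1$, and \eqref{eq:level} follows.

Let $\gamma>0$, and normalize so that $\norm{c'}_{[\psi]}=1$. Order the support of $c'$ so that $|c_n|$ is non-increasing. For $l\in\{1,2,4,\dots\}$ with $l\le\mu$, let $D_l$ consist of the indices whose position in this order lies in $[l,2l)$. Then $|D_l|\le l$, and $|c_n|\le1/\varphi(l)$ on $D_l$. By \eqref{eq:even}, the numbers $a_i=\sum_{n\in D_l\cap\rho_i}c_n$ satisfy
\[
\norm a_1\le\frac l{\varphi(l)},\qquad\norm a_\infty\le\frac{2m_k}{d\,\varphi(l)}.
\]
Therefore, by \eqref{eq:z3} and \eqref{eq:power},
\[
\norm{AS_{D_l}g}=\frac{d^\gamma}{\psi(m_k)}\Norm{\sum_{i=1}^da_i\zz_{2i-1}}
\lesssim\frac{\psi(l)}{\psi(m_k)}\Bigl(\frac{m_k}l\Bigr)^\gamma
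\lesssim\Bigl(\frac l{m_k}\Bigr)^\gamma.
\]
The sum over $l$ is $\lesssim(\mu/m_k)^\gamma\le(\psi(\mu)/\psi(m_k))^\gamma$. This proves \eqref{eq:level}.

Now $\norm{c'}_{[\psi]}\le\min\{\varphi(\mu)\norm c_\infty,\norm c_{[\psi]}\}$, and each $k$ occurs in at most three blocks. We sum \eqref{eq:level} separately over $m_k\le m$ and over $m_k>m$. By \eqref{eq:geom}, this gives both $\Sigma_1\lesssim\varphi(m)\norm c_\infty$ and $\Sigma_1\lesssim\nu(m)\norm c_{[\psi]}$.

We turn to $\Sigma_2$. The identity $P^{(t)}=P^{(t)}S_{\tau^{(t)}}$ and the estimate \eqref{eq:cell2} give, respectively,
\begin{equation}\label{eq:P}
\norm{P^{(t)}g}\lesssim\varphi(\min\{m,M_t\})\norm c_\infty,\qquad
\norm{P^{(t)}g}\lesssim\frac{j_t^2}{\psi(M_t)}\sum_{n\in\tau^{(t)}}|c_n|.
\end{equation}
Let $s\ge1$ be the least index with $m\le M_s$. For $t>s$ we have $m\le M_{t-1}$, so the second bound and \eqref{eq:M1} yield
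\[
\norm{P^{(t)}g}\lesssim2^{-t}\norm c_\infty\le2^{-t}\norm c_{[\psi]}.
\]
By the first bound, the terms with $t\le s$ add up to at most a constant times
\[
\Bigl(\varphi(m)+\sum_{1\le t<s}\varphi(M_t)\Bigr)\norm c_\infty\le3\varphi(m)\norm c_\infty.
\]
By the second bound and \eqref{eq:M2}, they also add up to at most a constant times
\[
(j_1^2+\dots+j_s^2)\norm c_{[\psi]}\le\nu(M_{s-1})\norm c_{[\psi]}\le\nu(m)\norm c_{[\psi]}.
\]
(For $s=1$ use $j_1=1=\nu(M_0)$.) This completes the proof of \eqref{eq:key}.

For \eqref{eq:keydual}, let $g^*=\sum_nc_n\xx_n^*$. By \eqref{eq:T} and \eqref{eq:R}, we must now add the norms of the functionals $g^*P^{(t)}$ and, over all blocks, those of
\[
g^*S_{\sigma_k}B=\frac{d^\gamma}{\varphi(m_k)}\sum_{i=1}^d\Bigl(\sum_{n\in\rho_i\cap\sigma_k}c_n\Bigr)\zz_{2i}^*.
\]
Every estimate used above was established also with vectors and functionals interchanged, $\varphi$ and $\psi$ interchanged, and $\zz_{2i}^*$ in place of $\zz_{2i-1}$. So the same computation proves \eqref{eq:keydual}.

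The bounds in terms of $\norm c_\infty$ show that $(\yy_n,\yy_n^*)$ is $\varphi$-bidemocratic. In particular, $\YB$ is a basis, and it satisfies \eqref{eq:marc} with another constant. For $|D|\le m$, $f\in\XX$ and $f^*\in\XX^*$, the number $f^*(S_D[\YB]f-S_Df)$ equals
\[
f^*\Bigl(\sum_{n\in D}\yy_n^*(f)(\yy_n-\xx_n)\Bigr)
+\Bigl(\sum_{n\in D}f^*(\xx_n)(\yy_n^*-\xx_n^*)\Bigr)(f).
\]
By \eqref{eq:key}, \eqref{eq:keydual} and \eqref{eq:marc}, its modulus is $\lesssim\nu(m)\norm f\norm{f^*}$. This proves \ref{b:upper}.

\step{Step 5: The lower estimate.}
In block $N$ consider
\begin{equation}\label{eq:fN}
f_N=d^{-\gamma}\sum_{i=1}^d\zz_{2i},\qquad f_N^*=d^{-\gamma}\sum_{i=1}^d\zz_{2i-1}^*.
\end{equation}
By \eqref{eq:z2}, both have norm $\lesssim1$. Since $Af_N=0$ and $Bf_N=\uu$, \eqref{eq:Tinv} and \eqref{eq:UV} give
\[
T^{-1}f_N=\uu+d^{-\gamma}\sum_{i=1}^d\hh_{2i,2i}.
\]
Hence $\yy_n^*(f_N)=1/\varphi(m_k)$ for $n\in\sigma_k$. By \eqref{eq:cell2} and \eqref{eq:M1}, $|\yy_n^*(f_N)|\le1/\varphi(m_{4N})$ for $n\notin\sigma$. For $n\in\rho_i\cap\sigma_k$ we have $\yy_n=\xx_n+\uu_i^*(\xx_n)\zz_{2i-1}$, and so $f_N^*(\yy_n)=1/\psi(m_k)$. Consequently,
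\begin{equation}\label{eq:pairing}
f_N^*\bigl(S_D[\YB]f_N\bigr)=\sum_{k=N}^{4N}\frac{|D\cap\sigma_k|}{m_k},\qquad D\subseteq\sigma.
\end{equation}

If $\nu(m)<2N_0$, then \ref{b:lower} follows from $\gc_m\ge1$. Otherwise choose $N$ with $2N\le\nu(m)<4N$, so that
\[
m_N+\dots+m_{2N-1}\le m_{2N}\le m<m_{4N}.
\]
List the elements of $\sigma_N$, then those of $\sigma_{N+1}$, and so on. Let $D$ consist of the first $m$ elements in this list. Then $D$ is a greedy set of $f_N$ with respect to $\YB$, and it contains $\sigma_N,\dots,\sigma_{2N-1}$. By \eqref{eq:pairing}, $\gc_m[\YB]\gtrsim N>\nu(m)/4$.

\step{Step 6: The Schauder property.}
Suppose that $\norm{S_D}\le K$ for all finite intervals $D$. An initial segment of $\NN$ is the disjoint union of at most three intervals:
\begin{itemize}[leftmargin=*]
\item the union of $\{1\}$ and some complete blocks;
\item a set $G=\Omega_1\cup\dots\cup\Omega_i$ in the next block;
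\item an interval contained in a single set $\Omega_l$ of that block.
\end{itemize}
On the first interval the coordinate projections of $\XB$ and $\YB$ coincide.

For $G$, write $S_G=\Pi+\sum_{j\le2i}P_j$. Then $\Pi P_j=P_j\Pi=0$ for all $j\le2d$, so $U\Pi V=\Pi$. Also,
\[
UP_jV=\sum_{l=1}^j\hp_{j,l}\otimes\hp_{j,l}^*=P_{j-1}+\zz_j\otimes\zz_j^*.
\]
The sum over $j$ telescopes, and we obtain
\[
Q:=US_GV=S_G-P_{2i}+\sum_{j=1}^{2i}\zz_j\otimes\zz_j^*.
\]
Thus $\norm Q\lesssim K$ by \eqref{eq:z1}. From \eqref{eq:UV} and $Q=US_GV$ we see that $Q$ fixes $\uu_l$, $\zz_{2l-1}$ and $\zz_{2l}$ if $l\le i$, and annihilates them if $l>i$. The adjoint of $Q$ acts in the same way on $\uu_l^*$, $\zz_{2l-1}^*$ and $\zz_{2l}^*$. Hence $Q$ commutes with $A$ and $B$, and
\[
S_G[\YB]=(I+A)(I-B)\,Q\,(I+B)(I-A)=Q.
\]

Finally, let $D\subseteq\Omega_l$ be an interval. By \eqref{eq:T} and \eqref{eq:R},
\begin{align*}
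TS_D&=(I+\zz_{2l-1}\otimes\uu_l^*+R_{2l-1}+R_{2l})S_D,\\
S_DT^{-1}&=S_D(I+\uu_l\otimes\zz_{2l}^*+R'_{2l-1}+R'_{2l}).
\end{align*}
Both operators in parentheses have norm $\lesssim1$, so $\norm{S_D[\YB]}\lesssim K$. This proves \ref{b:schauder}.
\end{proof}

The rank-one perturbation devised in the proof of \cite[Theorem 3.6]{AABBL} can now be applied to $\YB$. The vectors $f_N$ replace the domination hypothesis used there.

\begin{proposition}\label{prop:nontotal}
Under the hypotheses of Theorem~\ref{thm:build}, $\XX$ also has a non-total $\varphi$-bidemocratic basis that satisfies \ref{b:lower} and \ref{b:upper}.
\end{proposition}

\begin{proof}
We keep the notation of the previous proof. Let $w_n=1/\psi(m_k)$ if $n\in\sigma_{N,k}$ for some $N$ and $k$, and let $w_n=0$ otherwise. Put $\yy_n'=\yy_n+w_n\yy_1$ for $n\ge2$. By \eqref{eq:geom2}, $\sum_{n\in D}w_n\le12\varphi(|D|)$. So $(\yy_n',\yy_n^*)_{n=2}^\infty$ is a $\varphi$-bidemocratic biorthogonal system.

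The vectors $f_N$ in \eqref{eq:fN} are uniformly bounded, and
\[
\frac1{3N+1}\sum_{n\ge2}\yy_n^*(f_N)\,\yy_n'=\frac{f_N}{3N+1}+\yy_1,
\]
where the sum is finite. Hence $\yy_1$ lies in the closed span of $\YB'=(\yy_n')_{n=2}^\infty$, and $\YB'$ is a basis of $\XX$. It is not total, since all the coefficients of $\yy_1$ vanish.

As $f_N^*(\yy_1)=0$, identity \eqref{eq:pairing} holds for $\YB'$ too, and \ref{b:lower} follows as before. If $D\subseteq\NN\setminus\{1\}$, $|D|\le m$ and $\norm f\le1$, then \eqref{eq:marc} for $\YB$ and \eqref{eq:geom} give
\[
\norm{S_D[\YB']f-S_D[\YB]f}\lesssim\sum_{n\in D}w_n|\yy_n^*(f)|
\lesssim\sum_k\frac{\psi(\min\{m,m_k\})}{\psi(m_k)}\lesssim\nu(m).
\]
This yields \ref{b:upper}.
\end{proof}

\section{Existence of extremal bidemocratic bases}\label{sect:exist}\noindent
Before stating the main theorem, we show that the completeness of the initial system is irrelevant outside the Schauder setting. The proof combines Markushevich's biorthogonalization, the Haar matrix argument of Ovsepian and Pe\l czy\'nski \cite{OP}, and the substitution of averages from \cite{DKK,AAB}.

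\begin{proposition}\label{prop:complete}
Let $\varphi$ be a non-degenerate quasi-concave sequence. If there is a $\varphi$-bidemocratic biorthogonal system $(\xx_n,\xx_n^*)_{n=1}^\infty$ in $\XX\times\XX^*$, then $\XX$ has a total $\varphi$-bidemocratic basis.
\end{proposition}

\begin{proof}
Let $(f_k)$ be dense in $\XX$, and let $(f_k^*)$ separate the points of $\XX$. We build a biorthogonal system by adjoining one pair at a time. Let $P=\sum\bb\otimes\bb^*$ denote the projection associated with the pairs chosen so far. Any pair $(\bb,\bb^*)\in\ker P\times\ker P^*$ with $\bb^*(\bb)=1$ can be adjoined, and every nonzero element of $\ker P$ or of $\ker P^*$ belongs to such a pair.

At stage $k$ we perform three operations, updating $P$ after each of them. First, we adjoin a pair whose vector is $f_k-Pf_k$, unless this is zero. Second, we adjoin a pair whose functional is $f_k^*-P^*f_k^*$, unless this is zero. Third, we adjoin
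\[
\Bigl(\xx_n-P\xx_n,\ \frac{\xx_n^*-P^*\xx_n^*}{1-\xx_n^*(P\xx_n)}\Bigr),
\]
where $n$ has not been used before and is so large that the two components are within $2^{-k}$ of $\xx_n$ and $\xx_n^*$. This is possible because $P\xx_n\to0$ and $P^*\xx_n^*\to0$ by Lemma~\ref{lem:degenerate}. The resulting system is complete and total, and the pairs of the third kind form a $\varphi$-bidemocratic subsystem.

Split this subsystem into two infinite parts, and rename the first one $(\xx_n,\xx_n^*)_{n=1}^\infty$. We use the second part to make the whole system bounded. The Haar matrix $(a_{ij})_{0\le i,j<2^r}$ is real and orthogonal, with $a_{i0}=2^{-r/2}$ and $\sum_{j\ge1}|a_{ij}|\le1+\sqrt2$ for all $i$. Given a pair $(\bb_0,\bb_0^*)$ of the first or second kind, choose $r$ with $\max\{\norm{\bb_0},\norm{\bb_0^*}\}\le2^{r/2}$. Take unused pairs $(\bb_j,\bb_j^*)$, $1\le j<2^r$, from the second part, and replace these $2^r$ pairs with
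\[
\Bigl(\sum_ja_{ij}\bb_j,\ \sum_ja_{ij}\bb_j^*\Bigr),\qquad0\le i<2^r.
\]
This preserves biorthogonality and both spans. We arrive at a bounded, complete and total biorthogonal system of the form $\{(\xx_n,\xx_n^*)\colon n\in\NN\}\cup\BB$.

Now partition $\NN$ into sets $\sigma_k$ with $|\sigma_k|=n_k$, and put $\vv_k=\Ind_{\sigma_k}/\varphi(n_k)$ and $\vv_k^*=\Ind_{\sigma_k}^*/\psi(n_k)$. Let $(\bm t_k,\bm t_k^*)_{k=1}^\infty$ enumerate the bounded biorthogonal system $\{(\vv_k,\vv_k^*)\colon k\in\NN\}\cup\BB$. For $n\in\sigma_k$ define
\[
\yy_n=\Bigl(\xx_n-\frac{\vv_k}{\psi(n_k)}\Bigr)+\frac{\bm t_k}{\psi(n_k)},\qquad
\yy_n^*=\Bigl(\xx_n^*-\frac{\vv_k^*}{\varphi(n_k)}\Bigr)+\frac{\bm t_k^*}{\varphi(n_k)}.
\]
The vectors in parentheses are annihilated by every $\bm t_l^*$, and the functionals in parentheses annihilate every $\bm t_l$. Thus $\yy_{n'}^*(\yy_n)=(\delta_{n,n'}-1/n_k)+1/n_k$ if $n,n'\in\sigma_k$, and $\yy_{n'}^*(\yy_n)=0$ if $n$ and $n'$ lie in different sets of the partition. So the new system is biorthogonal.

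Since $\sum_{n\in\sigma_k}\yy_n=\varphi(n_k)\bm t_k$, the span of $(\yy_n)$ contains every $\bm t_k$. It therefore contains every $\vv_k$, every vector of $\BB$, and every $\xx_n$. The same argument applies to the functionals. Hence the system is complete and total. Finally, by \eqref{eq:geom2},
\[
\sum_{n\in D}\norm{\yy_n-\xx_n}\lesssim\sum_k\frac{|D\cap\sigma_k|}{\psi(n_k)}\le4\varphi(|D|),
\]
and likewise $\sum_{n\in D}\norm{\yy_n^*-\xx_n^*}\lesssim\psi(|D|)$. So it is $\varphi$-bidemocratic.
\end{proof}

We can now prove the main theorem. Note that the hypotheses of its last two parts are necessary for their conclusions.

\begin{theorem}\label{thm:main}
Let $\XX$ be a separable Banach space, and let $\varphi$ be a non-degenerate quasi-concave sequence.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item\label{m:1} Every $\varphi$-bidemocratic basis of $\XX$ satisfies $\gc_m\le\unc_m\lesssim\nu_\varphi(m)$ for $m\in\NN$.
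\item\label{m:2} If $\XX$ has a $\varphi$-bidemocratic Schauder basis, then it has a $\varphi$-bidemocratic Schauder basis with
\begin{equation}\label{eq:extremal}
\gc_m\approx\unc_m\approx\nu_\varphi(m),\quad m\in\NN.
\end{equation}
\item\label{m:3} If there is a $\varphi$-bidemocratic biorthogonal system $(\xx_n,\xx_n^*)_{n=1}^\infty$ in $\XX\times\XX^*$, then $\XX$ has both a total and a non-total $\varphi$-bidemocratic basis satisfying \eqref{eq:extremal}.
\end{enumerate}
\end{theorem}

\begin{proof}
Part \ref{m:1} is contained in Theorem~\ref{thm:upper}, and it gives the upper bounds in \eqref{eq:extremal}. For \ref{m:2}, apply Theorem~\ref{thm:build} with $m_k=n_k$. For \ref{m:3}, apply Theorem~\ref{thm:build} and Proposition~\ref{prop:nontotal}, again with $m_k=n_k$, to the basis provided by Proposition~\ref{prop:complete}.
\end{proof}

\begin{corollary}\label{cor:char}
Let $\XX$ be a Banach space with a bidemocratic basis (respectively, a bidemocratic Schauder basis). Then $\XX$ has a bidemocratic basis (respectively, a bidemocratic Schauder basis) that is not quasi-greedy if and only if $\XX$ is isomorphic to neither $c_0$ nor $\ell_1$.
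\end{corollary}

\begin{proof}
By Lemma~\ref{lem:degenerate}, for any $\varphi$-bidemocratic basis of $\XX$ the sequence $\nu_\varphi$ is bounded exactly when $\XX$ is isomorphic to $c_0$ or $\ell_1$. In that case the basis is unconditional by Theorem~\ref{thm:upper}. Otherwise Theorem~\ref{thm:main} applies.
\end{proof}

\begin{example}
Subsymmetric bases are bidemocratic \cite[Proposition 3.a.6]{LT}. Hence Theorem~\ref{thm:main}\,\ref{m:2} applies to every space with a subsymmetric basis other than $c_0$ and $\ell_1$, and part \ref{m:3} applies to every separable space that contains a complemented copy of such a space. For instance, $\ell_{p,1}$, $1<p<\infty$, has a bidemocratic Schauder basis with $\gc_m\approx\log m$ for $m\ge2$. Its unit vector basis does not satisfy the domination hypothesis of \cite[Theorem 3.6]{AABBL}. The Lorentz space with norm $\sum_na_n^*/n$, where $(a_n^*)$ is the non-increasing rearrangement of $(|a_n|)$, has a bidemocratic Schauder basis with fundamental function of order $1+\log m$ and $\gc_m\approx\log\log m$ for $m\ge3$. No bidemocratic basis with that fundamental function has parameters of larger order.
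\end{example}

When the initial basis is unconditional, the two estimates in Theorem~\ref{thm:build} match for every lacunary sequence. As a result, the restriction on the increments in Theorem~\ref{thm:upper} is the only one.

\begin{theorem}\label{thm:range}
Let $\varphi$ be a non-degenerate quasi-concave sequence, and suppose that $\XX$ has a $\varphi$-bidemocratic unconditional basis. For a sequence $\kappa=(\kappa_m)_{m=1}^\infty$ of positive numbers, the following are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item\label{r:1} $\kappa$ is equivalent to $(\unc_m)$ or to $(\g_m)$ for some $\varphi$-bidemocratic basis of $\XX$.
\item\label{r:2} $\kappa$ is equivalent to a non-decreasing sequence $\kappa'$ with $\sup_k(\kappa'_{n_{k+1}}-\kappa'_{n_k})<\infty$.
\item\label{r:3} $\XX$ has a $\varphi$-bidemocratic Schauder basis with $\gc_m\approx\unc_m\approx\kappa_m$ for $m\in\NN$.
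\end{enumerate}
\end{theorem}

\begin{proof}
Clearly \ref{r:3} implies \ref{r:1}, and \ref{r:1} implies \ref{r:2} by Theorem~\ref{thm:upper}.

Assume \ref{r:2}. Let $C>0$ bound the increments, and put $\lambda_k=\lfloor\kappa'_{n_k}/C\rfloor$, so that $\lambda_{k+1}-\lambda_k\in\{0,1\}$. Keep $n_1$ and those $n_k$, $k\ge2$, with $\lambda_k>\lambda_{k-1}$. They form a $\varphi$-lacunary sequence, whose counting function we call $\nu$. For $n_k\le m<n_{k+1}$ we have
\[
\nu(m)=1+\lambda_k-\lambda_1\quad\text{and}\quad C\lambda_k\le\kappa_m'\le C(\lambda_k+2).
\]
So $\kappa'-C\nu$ is bounded. Both $\kappa'$ and $\nu$ are bounded away from zero, and hence $\kappa\approx\nu$. If $\nu$ is bounded, the given unconditional basis satisfies \ref{r:3}. Otherwise we apply Theorem~\ref{thm:build} to that basis.
\end{proof}

\begin{corollary}\label{cor:lp}
Let $1<p<\infty$, and let $\XX$ be $\ell_p$ or $L_p([0,1])$. For every non-decreasing positive sequence $(\kappa_m)_{m=1}^\infty$ with
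\begin{equation}\label{eq:slow}
\sup_m\,(\kappa_{2m}-\kappa_m)<\infty,
\end{equation}
$\XX$ has a bidemocratic Schauder basis with fundamental function of order $m^{1/p}$ and
\[
\gc_m\approx\unc_m\approx\kappa_m,\quad m\in\NN.
\]
In particular, this holds for $\kappa_m=1+\log m$. Conversely, the sequences $(\g_m)$ and $(\unc_m)$ of any bidemocratic basis of a Banach space satisfy \eqref{eq:slow}.
\end{corollary}

\begin{proof}
Let $\varphi(m)=m^{1/p}$. The unit vector basis of $\ell_p$ is unconditional and $\varphi$-bidemocratic. The normalized Haar system of $L_p$ is unconditional, with fundamental function of order $m^{1/p}$ \cite{Tem}. Its dual is the normalized Haar system of $L_{p'}$, so it is $\varphi$-bidemocratic too. Since $n_{k+1}/n_k$ is bounded, \eqref{eq:slow} implies condition \ref{r:2} of Theorem~\ref{thm:range}.

The converse follows from Theorem~\ref{thm:upper}, because $n_{k+1}\ge4n_k$ forces $\nu_\varphi(2m)-\nu_\varphi(m)\le1$ for every quasi-concave $\varphi$.
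\end{proof}

\begin{thebibliography}{99}

\bibitem{AAB} F.~Albiac, J.~L.~Ansorena and M.~Berasategui, \emph{Sparse approximation using new greedy-like bases in superreflexive spaces}, Studia Math. \textbf{271} (2023), 321--346.

\bibitem{AABBL} F.~Albiac, J.~L.~Ansorena, M.~Berasategui, P.~M.~Bern\'a and S.~Lassalle, \emph{Bidemocratic bases and their connections with other greedy-type bases}, Constr. Approx. \textbf{57} (2023), 125--160. Statement numbers refer to arXiv:2105.15177.

\bibitem{AABe} F.~Albiac, J.~L.~Ansorena and P.~M.~Bern\'a, \emph{New parameters and Lebesgue-type estimates in greedy approximation}, Forum Math. Sigma \textbf{10} (2022), e113.

\bibitem{AAGHR} F.~Albiac, J.~L.~Ansorena, G.~Garrig\'os, E.~Hern\'andez and M.~Raja, \emph{Conditionality constants of quasi-greedy bases in super-reflexive Banach spaces}, Studia Math. \textbf{227} (2015), 133--140.

\bibitem{Bab} K.~I.~Babenko, \emph{On conjugate functions}, Dokl. Akad. Nauk SSSR \textbf{62} (1948), 157--160.

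\bibitem{BBGHO} P.~M.~Bern\'a, \'O.~Blasco, G.~Garrig\'os, E.~Hern\'andez and T.~Oikhberg, \emph{Embeddings and Lebesgue-type inequalities for the greedy algorithm in Banach spaces}, Constr. Approx. \textbf{48} (2018), 415--451.

\bibitem{BK} Yu.~A.~Brudny\u{\i} and N.~Ya.~Krugljak, \emph{Interpolation functors and interpolation spaces}, Vol.~I, North-Holland, Amsterdam, 1991.

\bibitem{DKK} S.~J.~Dilworth, N.~J.~Kalton and D.~Kutzarova, \emph{On the existence of almost greedy bases in Banach spaces}, Studia Math. \textbf{159} (2003), 67--101.

\bibitem{DKKT} S.~J.~Dilworth, N.~J.~Kalton, D.~Kutzarova and V.~N.~Temlyakov, \emph{The thresholding greedy algorithm, greedy bases, and duality}, Constr. Approx. \textbf{19} (2003), 575--597.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces I. Sequence spaces}, Springer, Berlin, 1977.

\bibitem{OP} R.~I.~Ovsepian and A.~Pe\l czy\'nski, \emph{On the existence of a fundamental total and bounded biorthogonal sequence in every separable Banach space, and related constructions of uniformly bounded orthonormal systems in $L^2$}, Studia Math. \textbf{54} (1975), 149--159.

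\bibitem{Tem} V.~N.~Temlyakov, \emph{The best $m$-term approximation and greedy algorithms}, Adv. Comput. Math. \textbf{8} (1998), 249--265.

\bibitem{Tz} L.~Tzafriri, \emph{On Banach spaces with unconditional bases}, Israel J. Math. \textbf{17} (1974), 84--93.

\end{thebibliography}

\end{document}
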